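\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,bm}
\usepackage{theorem}
\usepackage[colorlinks]{hyperref}

\title{\bf On the Killing form and self-similarity of\\
3-dimensional $p$-adic analytic pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vep}{\varepsilon}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\ep}{\hfill $\square$}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theorembodyfont{\rm}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{{\sc Proof:}}{\hfill $\square$\medskip}
\numberwithin{equation}{section}

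\begin{document}

\maketitle

\begin{abstract}
For $p\ges 5$, Noseda and Snopce classified the 3-dimensional unsolvable
torsion-free $p$-adic analytic pro-$p$ groups and found which of them are
self-similar of index $p$. We give a short proof of their theorem, in which both
the classification and the obstruction to self-similarity are read off the Killing
form of the associated Lie lattice. The enumeration of the subalgebras of index $p$,
and the matrix computations that go with it, are replaced by one coordinate-free
lemma on bilinear forms. The lemma holds in every dimension and for every prime.
\end{abstract}

\section*{Introduction}

Self-similar actions on rooted trees are governed by homomorphisms from subgroups
of finite index back to the whole group \cite{NekSid,Nek}. For $p$-adic analytic
pro-$p$ groups of small dimension, Lazard's correspondence turns such homomorphisms
into linear maps. Noseda and Snopce \cite{NS19} used this to decide which
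3-dimensional unsolvable torsion-free groups of this kind act faithfully and
self-similarly on the $p$-ary tree. The purpose of this paper is to give a simpler
proof of their result.

We keep their terminology. A group is \textbf{self-similar of index} $\bm{d}$ if it
has a faithful self-similar action on the rooted $d$-ary tree with a single orbit on
the first level. A $\Z_p$-\textbf{Lie lattice} is a Lie algebra $L$ over $\Z_p$ that
is free of finite rank as a module. A \textbf{virtual endomorphism of index} $\bm{d}$
of $L$ is a Lie algebra homomorphism $\varphi:M\to L$ defined on a subalgebra of
index $d$. An ideal $I$ of $L$ is $\bm{\varphi}$\textbf{-invariant} if $I\subseteq M$
and $\varphi(I)\subseteq I$, and $\varphi$ is \textbf{simple} if only the zero ideal
is $\varphi$-invariant. When a simple virtual endomorphism of index $d$ exists, $L$
is called \textbf{self-similar of index} $\bm{d}$.

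For non-zero $a_0,a_1,a_2\in\Z_p$, let $L(a_0,a_1,a_2)$ be the Lie lattice with basis
$(x_0,x_1,x_2)$ and brackets
$$
[x_1,x_2]=a_0x_0,\qquad [x_2,x_0]=a_1x_1,\qquad [x_0,x_1]=a_2x_2 .
$$
The Jacobi identity holds because each of its three terms vanishes on
$(x_0,x_1,x_2)$. The lattice is unsolvable because it spans a perfect $\Q_p$-Lie
algebra.

\begin{theoremx}[Noseda--Snopce {\cite[Theorem B]{NS19}}]\label{tmain}
Let $p\ges 5$ be a prime and let $\rho\in\Z_p^*$ be a non-square modulo $p$. The
groups associated with the lattices $L(a_0,a_1,a_2)$ below, where
$\vep_1,\vep_2\in\{0,1\}$, represent each isomorphism class of 3-dimensional
unsolvable torsion-free $p$-adic analytic pro-$p$ groups exactly once. The last
column says when the group is self-similar of index $p$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
\mbox{Group} & (a_0,a_1,a_2) & \mbox{Exponents} & \mbox{Index }p\\ \hline
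G_1(s_0,s_1,s_2,\vep_1,\vep_2) &
(p^{s_0},\rho^{\vep_1}p^{s_1},\rho^{\vep_2}p^{s_2}) &
0\les s_0<s_1<s_2 & \mbox{never}\\
G_2(s_0,s_2,\vep_1) & (p^{s_0},-\rho^{\vep_1}p^{s_0},p^{s_2}) &
1\les s_0<s_2 & \mbox{iff }\vep_1=0\\
G_3(s_0,s_1,\vep_2) & (p^{s_0},p^{s_1},-\rho^{\vep_2}p^{s_1}) &
0\les s_0<s_1 & \mbox{iff }\vep_2=0\\
G_4(s_0) & (p^{s_0},p^{s_0},p^{s_0}) & 1\les s_0 & \mbox{always}
\end{array}
$$
\end{theoremx}

The difficulty lies in the negative answers, which require an invariant ideal for
every virtual endomorphism of index $p$. In \cite[Section 2.2]{NS19} the submodules
of index $p$ are listed and sorted into three classes. For each class, the
abelianization is computed by a Smith normal form and a candidate ideal by a Hermite
normal form. The proof then splits into four cases, according to the classes of the
domain and of the image. We replace all of these steps by the following criterion.
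Let $\kappa(x,y)=\operatorname{tr}(\ad x\,\ad y)$ be the Killing form of $L$, and put
$$
L_t=\{x\in L:\ \kappa(x,L)\subseteq p^t\Z_p\}\qquad (t\in\N).
$$

\begin{theoremx}\label{tcrit}
Let $p$ be a prime and let $L$ be a $\Z_p$-Lie lattice such that $L\otimes\Q_p$ is a
simple Lie algebra. Suppose that, for all $t\in\N$ and $y\in L_t$,
\begin{equation}\tag{$*$}\label{star}
\kappa(y,y)\in p^{t+1}\Z_p\quad\Longrightarrow\quad
\kappa(y,L_t)\subseteq p^{t+1}\Z_p .
\end{equation}
Then $L$ is not self-similar of index $p$.
\end{theoremx}

The invariant ideal is one of the $L_t$, and it is found by applying (\ref{star})
twice to a single vector (Lemma \ref{lkey}). For odd $p$, condition (\ref{star}) holds
as soon as the Jordan blocks of $\kappa$ are anisotropic modulo $p$, and this happens
in all the negative cases of Theorem \ref{tmain}. The same blocks give the
classification, because a 3-dimensional unsolvable Lie lattice is determined by its
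Killing form. So there is no need to classify forms up to a scalar, as is done in
\cite[Section 2.1]{NS19}.

Apart from textbook facts, we quote three general results, all of which also enter the
original proof: the description of self-similar actions by virtual endomorphisms, the
classification of quadratic forms over $\Z_p$, and the Lie correspondence of
Gonz\'alez-S\'anchez and Klopsch. They are stated as Proposition \ref{pve} and
Theorems \ref{tforms} and \ref{tGSK}. No result of \cite{NS19} is assumed.

Several ideas are taken from earlier work. The passage to Lie lattices, the use of
quadratic forms to classify them, and the virtual endomorphism that settles the
positive cases come from \cite{NS19}. The link between 3-dimensional simple Lie
algebras and ternary forms is classical \cite[Chapter I]{Jac}. Noseda, Snopce and
Serre \cite{NSS} used the Killing form to show that isomorphic open subalgebras have
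the same index, and Weiss Behar and Zalaznik \cite{WZ} used invariance of Haar measure
to turn an inclusion into an equality; we use both arguments. The sublattices $L_t$
are a standard tool for integral quadratic forms \cite[\S 82I]{OM}, and pairs of
lattices with a common sublattice of index $p$ go back to Kneser's neighbours
\cite{Kne}. What we believe to be new is Lemma \ref{lkey} and the criterion that
follows from it.

We know of no other proof of Theorem \ref{tmain} than the original one. In
\cite{NS22} its matrix method is extended to give lower bounds for the least index of
self-similarity, which recover the first family when both gaps between the exponents
are at least 3. Open subgroups of norm one groups of $p$-adic division algebras are
now known not to be self-similar of any index \cite{NS23,WZ}. This does not cover the
groups with Lie algebra $sl_2(\Q_p)$, among which both answers occur.

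\medskip

\noindent
\textbf{General notation.}
We write $\N=\{0,1,2,\dots\}$, and $v_p$ for the $p$-adic valuation. A Lie lattice $L$
is regarded as a subset of $\cL=L\otimes_{\Z_p}\Q_p$. Subalgebras and ideals of $L$
are $\Z_p$-submodules, and simple Lie algebras are non-abelian. The diagonal form with
coefficients $c_0,\dots,c_n$ is denoted by $\langle c_0,\dots,c_n\rangle$.

\section{Self-similarity of groups}

The vertices of the rooted $d$-ary tree are the finite words in an alphabet of $d$
letters. An action of a group $G$ on this tree is \textbf{self-similar} if, given
$g\in G$ and a letter $x$, some $h\in G$ satisfies $g(xw)=g(x)h(w)$ for all words $w$.
Virtual endomorphisms of groups, and their simplicity, are defined as for Lie
lattices, with subgroups and normal subgroups in place of subalgebras and ideals. The
following standard fact goes back to Nekrashevych and Sidki \cite{NekSid}; see
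\cite[Chapter 2]{Nek}, or \cite[Section 2]{WZ} for a proof in this form.

\begin{proposition}\label{pve}
A group has a simple virtual endomorphism of index $d$ exactly when it is self-similar
of index $d$.
\end{proposition}

\begin{remark}\label{rtop}
Let $\varphi:D\to G$ be a virtual endomorphism of a $p$-adic analytic pro-$p$ group.
As $G$ is topologically finitely generated, $D$ is open and $\varphi$ is continuous
\cite[Theorem 1.17, Corollary 1.21]{DDMS}. The closure of a $\varphi$-invariant normal
subgroup is therefore $\varphi$-invariant, so simplicity may be tested on closed
normal subgroups.
\end{remark}

\section{Self-similarity of Lie lattices}

The Killing form of a Lie lattice $L$ is symmetric, takes values in $\Z_p$, and is
invariant:
$$
\kappa([x,y],z)=\kappa(x,[y,z]).
$$
Invariance shows that each $L_t$ is an ideal of $L$. This ideal has finite index,
since it contains $p^tL$. If $\cL$ is simple, then $\kappa$ is non-degenerate on $\cL$
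by Cartan's criterion. This applies when $L$ is 3-dimensional and unsolvable: a proper
non-zero ideal of $\cL$ and the quotient by it would have dimension at most 2, so both
would be solvable.

\subsection{Classification in dimension 3}

In this subsection $p$ is odd. Consider a diagonal form
$\langle w_0p^{t_0},\dots,w_np^{t_n}\rangle$ with $w_i\in\Z_p^*$ and $t_i\in\N$. Its
\textbf{block} of level $t$ is the quadratic form $\sum_{i:\,t_i=t}w_iX_i^2$ over
$\F_p$. The \textbf{discriminant} of this block is the class of $\prod_{i:\,t_i=t}w_i$
in $\F_p^*/(\F_p^*)^2$. For the following classical theorem see
\cite[Chapter 8, Theorem 3.1]{Cas} or \cite[\S 92]{OM}.

\begin{theorem}\label{tforms}
For odd $p$, a symmetric bilinear form of non-zero determinant on a free $\Z_p$-module
of finite rank has an orthogonal basis. Two such diagonal forms are isometric if and
only if, at each level, their blocks have the same dimension and the same
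discriminant.
\end{theorem}

We apply this to $\beta=-\frac12\kappa$. In $L(a_0,a_1,a_2)$, let
$\{i,j,k\}=\{0,1,2\}$. The map $(\ad x_i)^2$ kills $x_i$ and multiplies $x_j$ and
$x_k$ by $-a_ja_k$. The map $\ad x_i\,\ad x_j$ kills $x_j$ and $x_k$ and sends $x_i$ to
a multiple of $x_j$, so it has trace zero. Hence, in the basis $(x_0,x_1,x_2)$,
\begin{equation}\label{ebeta}
\beta=\langle a_1a_2,\ a_0a_2,\ a_0a_1\rangle .
\end{equation}

\begin{lemma}\label{lkilling}
Every 3-dimensional unsolvable $\Z_p$-Lie lattice is isomorphic to some
$L(a_0,a_1,a_2)$ with $v_p(a_0)\les v_p(a_1)\les v_p(a_2)$. Two such lattices are
isomorphic if and only if their forms $\beta$ are isometric.
\end{lemma}

\begin{proof}
Let $(x_0,x_1,x_2)$ be any orthogonal basis for $\beta$. By invariance, $[x_1,x_2]$ is
orthogonal to $x_1$ and to $x_2$, so it equals $a_0x_0$ for some $a_0\in\Z_p$. In the
same way $[x_2,x_0]=a_1x_1$ and $[x_0,x_1]=a_2x_2$. The $a_i$ are non-zero because
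$\cL$ is perfect. By (\ref{ebeta}), ordering the basis by decreasing
$v_p(\beta(x_i,x_i))$ gives the required inequalities.

Isomorphisms preserve the Killing form. Conversely, an isometry carries $(x_i)$ to an
orthogonal basis $(x_i')$ of the second lattice, whose constants satisfy
$a_i'a_j'=a_ia_j$ for $i\neq j$, by (\ref{ebeta}). The three ratios $a_i'/a_i$ are
then equal to one and the same sign $r$, and $x_i\mapsto rx_i'$ is an isomorphism.
\end{proof}

\begin{proposition}\label{pinv}
Write $a_i=u_ip^{s_i}$ with $u_i\in\Z_p^*$, and assume that $s_0\les s_1\les s_2$. A
complete set of isomorphism invariants of $L(a_0,a_1,a_2)$ is formed by
$(s_0,s_1,s_2)$ and the square classes of the units in the last column below.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\mbox{Case} & \mbox{Blocks of }\beta & \mbox{Invariants}\\ \hline
s_0<s_1<s_2 &
\langle u_1u_2\rangle,\ \langle u_0u_2\rangle,\ \langle u_0u_1\rangle &
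u_0u_1,\ u_0u_2\\
s_0=s_1<s_2 & \langle u_1u_2,u_0u_2\rangle,\ \langle u_0u_1\rangle & -u_0u_1\\
s_0<s_1=s_2 & \langle u_1u_2\rangle,\ \langle u_0u_2,u_0u_1\rangle & -u_1u_2\\
s_0=s_1=s_2 & \langle u_1u_2,u_0u_2,u_0u_1\rangle & \mbox{none}
\end{array}
$$
\end{proposition}

\begin{proof}
Put $s=s_0+s_1+s_2$. The coefficients in (\ref{ebeta}) have valuations $t_i=s-s_i$,
which gives the middle column. Since $t_0+t_1+t_2=2s$, knowing the levels and
dimensions of the blocks is the same as knowing $(s_0,s_1,s_2)$. Modulo squares, the
discriminants in the four rows are
$$
(u_0u_1\cdot u_0u_2,\ u_0u_2,\ u_0u_1),\qquad (u_0u_1,\ u_0u_1),\qquad
(u_1u_2,\ u_1u_2),\qquad 1,
$$
and these carry the same information as the last column. Now apply Lemma
\ref{lkilling} and Theorem \ref{tforms}.
\end{proof}

\subsection{The non-self-similarity criterion}

Here $p$ is any prime. The definition of $L_t$ and condition (\ref{star}) make sense
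for any $\Z_p$-lattice with a symmetric $\Z_p$-valued bilinear form. The next lemma,
which is the main step of the paper, involves no Lie structure.

\begin{lemma}\label{lkey}
Let $\kappa$ be a non-degenerate symmetric bilinear form on a finite-dimensional
$\Q_p$-vector space. Let $L$ and $L'$ be full lattices in this space, on each of which
$\kappa$ is $\Z_p$-valued and satisfies (\ref{star}). If $M$ is a submodule of index
$p$ in both $L$ and $L'$, then there is $n\in\N$ such that
$$
L_n\subseteq M\cap L'_n\qquad\mbox{or}\qquad L'_n\subseteq M\cap L_n .
$$
\end{lemma}

\begin{proof}
We have $L_0=L$ and $L'_0=L'$. For large $t$, non-degeneracy gives
$L_t\subseteq pL\subseteq M$. So there is a largest $t$ such that neither $L_t$ nor
$L'_t$ is contained in $M$. By symmetry we may assume that $L_{t+1}\subseteq M$, and
it remains to show that $L_{t+1}\subseteq L'_{t+1}$.

Choose $x\in L'_t\setminus M$. Since $M$ has index $p$ in both lattices,
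$$
L=M+L_t,\qquad L'=M+\Z_px,\qquad y:=px\in M .
$$
From $x\in L'_t$ and $pL\subseteq M\subseteq L'$ we get
$$
\kappa(y,L)\subseteq p^t\Z_p,\qquad
\kappa(y,M)\subseteq p^{t+1}\Z_p,\qquad
\kappa(y,y)\in p^{t+2}\Z_p .
$$
The first relation says that $y\in L_t$. By the third, (\ref{star}) applies and gives
$\kappa(y,L_t)\subseteq p^{t+1}\Z_p$. Together with the second relation and
$L=M+L_t$, this shows that $y\in L_{t+1}$.

By the third relation again, (\ref{star}) now applies at level $t+1$. It gives
$\kappa(y,L_{t+1})\subseteq p^{t+2}\Z_p$, that is,
$\kappa(x,L_{t+1})\subseteq p^{t+1}\Z_p$. We also have
$\kappa(M,L_{t+1})\subseteq p^{t+1}\Z_p$, because $M\subseteq L$. Hence
$\kappa(L',L_{t+1})\subseteq p^{t+1}\Z_p$. As $L_{t+1}\subseteq M\subseteq L'$, this
means that $L_{t+1}\subseteq L'_{t+1}$.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{tcrit}.}
Let $\varphi:M\to L$ be a virtual endomorphism of index $p$, and extend it linearly to
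an endomorphism $\alpha$ of the simple Lie algebra $\cL$. If $\alpha=0$, the ideal
$pL$ is $\varphi$-invariant. Otherwise $\alpha$ is an automorphism, hence an isometry
of $\kappa$. Thus $\det\alpha=\pm1$, and $\alpha$ preserves the Haar measure of $\cL$.

The lattice $L'=\alpha^{-1}(L)$ contains $M$ and has the same measure as $L$, so
$[L':M]=p$. Since $\alpha$ is an isometry, $L'$ satisfies (\ref{star}) and
$L'_n=\alpha^{-1}(L_n)$ for all $n$. By Lemma \ref{lkey} there is $n$ such that one of
the lattices $L_n$, $L'_n$ lies in the other and in $M$. They have the same measure,
so they are equal. Hence $L_n\subseteq M$ and $\varphi(L_n)=L_n$. As $L_n$ is a
non-zero ideal of $L$, the map $\varphi$ is not simple. \ep

\medskip

Condition (\ref{star}) is easy to check on a diagonal form. Recall that a quadratic
form over $\F_p$ is \textbf{anisotropic} if it vanishes only at the zero vector.

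\begin{lemma}\label{laniso}
Let $p$ be odd, and let $L$ be a $\Z_p$-lattice with a form
$\beta=\langle w_0p^{t_0},\dots,w_np^{t_n}\rangle$ all of whose blocks are
anisotropic. Then $\beta$ satisfies (\ref{star}), and so does any unit multiple of
$\beta$.
\end{lemma}

\begin{proof}
Let $(x_i)$ be the given orthogonal basis. The vectors $z_i=p^{\max(t-t_i,0)}x_i$ form
a basis of $L_t$, and $\beta(z_i,z_i)=w_ip^{t+|t-t_i|}$. So, for $y=\sum\lambda_iz_i$
and $z=\sum\mu_iz_i$ in $L_t$,
$$
p^{-t}\beta(y,z)\equiv\sum_{i:\,t_i=t}w_i\lambda_i\mu_i \pmod p .
$$
If this vanishes modulo $p$ for $z=y$, then by anisotropy $p$ divides every
$\lambda_i$ that occurs in the sum, and so it vanishes for all $z$. Multiplying the
form by a unit affects neither $L_t$ nor (\ref{star}).
\end{proof}

\subsection{The main result on Lie lattices}

\begin{theorem}\label{tlie}
Let $p$ be odd. Take the four families of lattices of Theorem \ref{tmain}, now
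allowing $s_0=0$ in all of them. They represent each isomorphism class of
3-dimensional unsolvable $\Z_p$-Lie lattices exactly once, and the last column of the
table says which of them are self-similar of index $p$.
\end{theorem}

\begin{proof}
The four families correspond to the four cases of Proposition \ref{pinv}. In the first
three, the square classes listed there are those of
$(\rho^{\vep_1},\rho^{\vep_2})$, $\rho^{\vep_1}$ and $\rho^{\vep_2}$, respectively.
Each possible value of the invariants thus occurs exactly once. With Lemma
\ref{lkilling}, this proves the classification.

\textit{Negative cases.} A block of dimension 1 is anisotropic, and so is a block
$\langle w,w'\rangle$ for which $-ww'$ is not a square. In the first family all
non-empty blocks have dimension 1. In the second family with $\vep_1=1$, and in the
third with $\vep_2=1$, there is one block of dimension 1 and one block
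$\langle w,w'\rangle$, and $-ww'$ is $\rho$ times a square. By Lemma \ref{laniso} and
Theorem \ref{tcrit}, these lattices are not self-similar of index $p$.

\textit{Positive cases.} Each remaining lattice is isomorphic to some $L=L(a,c,-c)$.
This is clear for the third family. For the second it follows by permuting the basis
cyclically, and for the fourth from the last row of Proposition \ref{pinv}. The
vectors $h=x_0$, $e=x_1-x_2$ and $f=x_1+x_2$ form a basis of $L$ with
$$
[h,e]=ce,\qquad [h,f]=-cf,\qquad [e,f]=2ah .
$$
As in \cite[Lemmas 2.11 and 2.12]{NS19}, consider the automorphism $h\mapsto h$,
$e\mapsto p^{-1}e$, $f\mapsto pf$ of $\cL$. On the subalgebra spanned by $h$, $pe$ and
$f$, it restricts to a virtual endomorphism $\varphi$ of $L$ of index $p$. Since $\cL$
is simple, a non-zero ideal of $L$ spans $\cL$, and so contains $p^ke$ for some
$k\in\N$. If the ideal were $\varphi$-invariant, it would contain
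$\varphi^{k+1}(p^ke)=p^{-1}e$, which is not in $L$. Hence $\varphi$ is simple.
\end{proof}

\begin{remark}
Our invariant ideals are dual to those of \cite{NS19}. In the notation of Proposition
\ref{pinv} and its proof, the $\kappa$-dual of $L$ is $L^\#=p^{-s}[L,L]$, and
$L_t=L\cap p^tL^\#$. For $t=s-s_i+1$, the dual of $L_t$ is therefore a scalar multiple
of the ideal $p[L,L]+p^{s_i}L$ used in \cite[Section 2.2]{NS19}. The advantage of $L_t$
is that membership in it is tested by evaluating $\kappa$, so that no basis of $M$ is
needed.
\end{remark}

\section{Proof of the main theorem}

We use Lazard's correspondence \cite{Laz} in the form given by Gonz\'alez-S\'anchez
and Klopsch \cite[Theorem B and Section 2]{GSK}.

\begin{theorem}\label{tGSK}
Let $p$ be odd. The Hausdorff series defines a group law on every residually nilpotent
$\Z_p$-Lie lattice of dimension less than $p$. This gives an isomorphism from the
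category of such lattices to the category of torsion-free $p$-adic analytic pro-$p$
groups of dimension less than $p$, which is the identity on underlying sets and maps
and preserves dimension. Subalgebras correspond to closed subgroups, ideals to closed
normal subgroups, and solvable lattices to solvable groups.
\end{theorem}

The next lemma is a special case of \cite[Proposition A]{NS19}. For index $p$ there is
a quick proof, because that index can be recognized by maximality.

\begin{lemma}\label{ltransfer}
Let $L$ and $G$ correspond under Theorem \ref{tGSK}. Then $G$ is self-similar of index
$p$ if and only if $L$ is.
\end{lemma}

\begin{proof}
The terms of the lower central series of $L$ are compact and have zero intersection.
One of them therefore lies in the open set $pL$, so $L/pL$ is nilpotent. A maximal
proper subalgebra $M$ of $L$ contains $pL$, since $M+pL\neq L$ by Nakayama's lemma.
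Then $M/pL$ is a maximal subalgebra of a nilpotent Lie algebra over $\F_p$, so it has
codimension 1. Thus the subalgebras of index $p$ are exactly the maximal proper
subalgebras. These correspond to the maximal proper closed subgroups of the pro-$p$
group $G$, which are its open subgroups of index $p$.

By Theorem \ref{tGSK} and Remark \ref{rtop}, $L$ and $G$ therefore have the same
virtual endomorphisms of index $p$. Ideals and closed normal subgroups are the same
subsets, so the two notions of simplicity agree. Proposition \ref{pve} completes the
proof.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{tmain}.}
By Theorems \ref{tlie} and \ref{tGSK} and Lemma \ref{ltransfer}, it only remains to
decide when $L=L(a_0,a_1,a_2)$, with $v_p(a_0)\les v_p(a_1)\les v_p(a_2)$, is
residually nilpotent. If $a_1$ is a unit, then so is $a_0$, and the identity
$[x_2,[x_2,x_0]]=-a_0a_1x_0$ puts $x_0$ in every term of the lower central series. If
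$p$ divides $a_1$, then it divides $a_2$, so that $[L,L]\subseteq\Z_px_0+pL$ and
$[L,x_0]\subseteq pL$. In this case $[L,[L,L]]\subseteq pL$, and $L$ is residually
nilpotent. Hence the lattices to be removed from the list of Theorem \ref{tlie} are
those of the second and fourth families with $s_0=0$. What remains is the list of
Theorem \ref{tmain}. \ep

\end{document}
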